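# The Exact Number of Parameters in Explicit Parametrizations of Optimal Multicell OFDMA Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract**—Optimal precoding for $K_r$ terminals, $K_c$ subcarriers, and $L$ linear power constraints can be described by formulas with a few real-valued parameters. With $K=K_rK_c$, the parametrization of Björnson, Jaldén, Bengtsson, and Ottersten has $K+L$ parameters, which was later reduced to $K+L-2$. We prove that $K$ parameters between zero and one are sufficient, regardless of the number of power constraints. The formulas are rational, attain every Pareto optimal point exactly for every channel realization, and have polynomial evaluation cost for each fixed $L$. We also prove that $K$ is the worst-case minimum for every $L\ge2$, even if radicals are allowed.

In addition, we show that: 1) The earlier formulas miss some Pareto optimal points, which is corrected by arranging the Lagrange multipliers in layers; 2) Formulas with $K$ parameters must have a degree that is exponential in $L$; and 3) The minimum drops to $K_r$ if the performance measure is known to be the data rate or the mean square error.

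## I. Introduction

Coordinated base stations can manage interference by selecting their precoding jointly. The resulting resource allocation problem has one matrix variable per terminal and subcarrier, and it is NP-hard for common utilities such as the sum rate [1]. It is therefore useful to have a small family of transmit strategies that contains an optimal one for every monotonic utility. Such a family is called an *explicit parametrization* when the strategy is obtained from the parameters by a formula.

The early parametrizations for interference channels and multicell systems assign parameters to transmitter–receiver pairs [2]–[5], so their number grows quadratically with the network size. Building on uplink-downlink duality [6], Theorem 3 of [7] lowered the number to $K+L$, where $K=K_rK_c$. Two normalizations gave $K+L-2$ in [8], which treats a single subcarrier; see also [9], [10]. To our knowledge, this is the smallest count available for general linear power constraints. The recent subspace reductions in [11], [12] remove the dependence on the number of antennas, but retain a quadratic number of variables.

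The Pareto boundary has dimension at most $K-1$. This number of parameters is enough if a quasi-convex problem is solved for each parameter value [8]. It is also enough for a closed-form description of the two-user multiple-input single-output (MISO) interference channel, through the roots of a cubic equation [13], [14]. The question is thus where the minimum for explicit parametrizations lies between $K-1$ and $K+L-2$.

This paper answers the question. The contributions are:

- We show that the formulas in [7], [8] can miss the optimal solution. A layered version attains all Pareto optimal points with $K+L-2$ parameters, without any assumption on the channels (Theorem 1).
- We eliminate the dependence on $L$ and obtain rational formulas with $K$ parameters (Theorem 2). They are evaluated in $(2NK)^{O(L)}$ arithmetic operations, where $N$ is the total number of transmit antennas.
- We prove that no parametrization by radicals has fewer than $K$ parameters when $L\ge 2$ and $N\ge K_r+3$. We also bound the degree of rational formulas from below, for any number of parameters (Theorem 3).
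- For prescribed performance measures such as the data rate, we prove that the minimum is $K_r$ under the same conditions (Theorem 4).

**Notation:** $\mathbf X^T$, $\mathbf X^H$, and $\operatorname{adj}\mathbf X$ are the transpose, conjugate transpose, and adjugate of $\mathbf X$. Vector inequalities are component-wise, $\delta_{kj}$ is the Kronecker delta, and $[z^e]F$ is the coefficient of $z^e$ in a polynomial $F$.

## II. Multicell System Model

We use the downlink model with dynamic cooperation clusters from [7]. Base stations with $N$ antennas in total serve $K_r$ single-antenna terminals over $K_c$ subcarriers. Each pair of a terminal and a subcarrier is called a *stream*. The streams are indexed by a set $\mathcal K$ of size $K=K_rK_c$ and the power constraints by a disjoint set $\mathcal L$ of size $L$.

Stream $k$ is sent from the antennas of its serving base stations. On these antennas, it has signal correlation matrix $\mathbf S_k\succeq\mathbf 0$ and channel $\mathbf h_k$. Interference is treated as noise, so the signal-to-interference-and-noise ratio (SINR) is

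$$
\mathrm{SINR}_k=\frac{\mathbf h_k^H\mathbf S_k\mathbf h_k}{\sigma_k^2+\sum_{j\in\mathcal K}\operatorname{tr}\{\mathbf A_{kj}\mathbf S_j\}},\qquad \sigma_k^2>0. \tag{1}
$$

For distinct streams on the same subcarrier, $\mathbf A_{kj}$ is the outer product of the coordinated channel from the antennas of stream $j$ to the receiver of stream $k$. Otherwise, it is zero. A strategy $\{\mathbf S_k\}$ is *feasible* if

$$
\sum_{k\in\mathcal K}\operatorname{tr}\{\mathbf A_{lk}\mathbf S_k\}\le q_l\qquad\forall l\in\mathcal L. \tag{2}
$$

Here, $\mathbf A_{lk}$ is the restriction of the constraint matrix $\mathbf Q_l\succeq \mathbf 0$ to the antennas of stream $k$, and $\sum_{l}\mathbf A_{lk}\succ\mathbf 0$. We take $q_l>0$, since a constraint with $q_l=0$ only confines each stream to a subspace.

Our constructions use nothing about the interference matrices except that they are positive semi-definite. They therefore also cover the hardware impairments in [8]. The lower bounds are proved within the model of [7].

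## III. Problem Formulation

Let $g_1,\dots,g_{K_r}$ be the quality functions of the terminals, each strictly increasing in the $K_c$ SINRs of its terminal. For a strictly increasing system utility $f$, the resource allocation problem is

$$
\underset{\{\mathbf S_k\}\ \text{feasible}}{\mathrm{maximize}}\quad f(g_1,\dots,g_{K_r}). \tag{P1}
$$

An achievable SINR vector $\boldsymbol\gamma$ is *Pareto optimal* if no other achievable vector $\boldsymbol\gamma'$ satisfies $\boldsymbol\gamma'\ge\boldsymbol\gamma$. Every solution to (P1) has a Pareto optimal SINR vector.

Conversely, each Pareto optimal $\boldsymbol\gamma$ is the unique optimal SINR vector for some utilities. To see this, let $f$ be the sum. Let each quality function be the sum of its SINRs, plus a large constant if all of them reach their values in $\boldsymbol\gamma$. Solving (P1) for all utilities is thus the same as attaining all Pareto optimal points.

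The *data* of a system are the real and imaginary parts of all entries of $\mathbf h_k,\mathbf A_{ik},\sigma_k^2,q_l$.

**Definition 1.** Fix $K_r,K_c,L,N$ and let $\boldsymbol\theta\in[0,1]^m$.

- A *rational formula* gives the entries of $\{\mathbf S_k\}$ as polynomials in the data and $\boldsymbol\theta$, divided by a common polynomial. It is defined where the denominator is non-zero. Its *degree* is the largest degree in $\boldsymbol\theta$ of these polynomials.
- A *radical formula* computes the entries from the data, $\boldsymbol\theta$, and fixed constants by finitely many arithmetic operations, complex conjugations, and roots of any order.
- An *explicit parametrization with $m$ parameters* is a finite list of formulas with the following property. For every system of the given size and every Pareto optimal $\boldsymbol\gamma$, some formula in the list returns, for some $\boldsymbol\theta$, a feasible strategy that attains $\boldsymbol\gamma$.

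Finite lists allow for case distinctions. These are present also in [7], [8], since a Moore–Penrose inverse is a different rational expression for each rank. If $m\ge1$, a list can be merged into one piecewise defined map by giving each formula its own subinterval of the first parameter. As in [7], [8], not every parameter value has to give an optimal or feasible strategy.

## IV. Parametrizations of Optimal Precoding

In this section, we first derive a formula that reaches the whole Pareto boundary. We then reduce its number of parameters to $K$.

### A. Layered Lagrange Multipliers

The parameters in [7], [8] are Lagrange multipliers: $\lambda_k$ for the SINR of stream $k$ and $\omega_l$ for power constraint $l$. The beamforming direction is $\boldsymbol\Psi_k^\dagger\mathbf h_k$, where $\dagger$ is the Moore–Penrose inverse and $\boldsymbol\Psi_k=\sum_j\lambda_j\mathbf A_{jk}+\sum_l\omega_l\mathbf A_{lk}$. In [8], a multiple of $\mathbf h_k\mathbf h_k^H$ is added to $\boldsymbol\Psi_k$. The next example shows that one set of multipliers is not always enough.

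**Example 1.** Consider a two-user interference channel with two antennas per transmitter, unit noise, and unit power per transmitter. Both direct channels are $\mathbf h=[1\ 1]^T$ and both cross channels are $\mathbf e=[1\ 0]^T$.

The largest value of $\mathrm{SINR}_1$ is 2. It requires that transmitter 1 sends along $\mathbf h$ at full power and that transmitter 2 sends along $[0\ 1]^T$. Hence, $(2,2/3)$ is Pareto optimal.

If $\lambda_2>0$, then $\mathbf h$ is not an eigenvector of $\boldsymbol\Psi_1=\omega_1\mathbf I+\lambda_2\mathbf e\mathbf e^H$, with or without an added multiple of $\mathbf h\mathbf h^H$. The direction $\boldsymbol\Psi_1^\dagger\mathbf h$ is then not along $\mathbf h$. If $\lambda_2=0$, the SINR target of user 2 in [7], [8] is zero. With the two required directions, their power equations are then non-singular and allocate no power to user 2. No parameter choice attains $(2,2/3)$.

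In the example, user 1 has absolute priority, but user 2 is still served in the remaining dimensions. We capture this by ordering the multipliers in layers. An additional index $0$, with $\mathbf A_{0k}=\mathbf I$, represents the total power and is used to break ties.

**Definition 2.** A *layering* consists of a set $\mathcal A\subseteq\mathcal K$ of active streams, with $\mathbf h_k\neq\mathbf 0$, and disjoint non-empty sets $\mathcal I_1,\dots,\mathcal I_T\subseteq\mathcal A\cup\mathcal L\cup\{0\}$. Their union $\mathcal I$ contains $\mathcal A$, and $0\in\mathcal I_T$.

The layer that contains $k$ is denoted $t(k)$. For $k\in\mathcal A$ and $0\le t\le T$, let $\boldsymbol\Pi_k^t$ be the orthogonal projection onto

$$
\mathcal U_k^t=\{\mathbf z:\ \mathbf h_k^H\mathbf z=0,\ \ \mathbf A_{ik}\mathbf z=\mathbf 0\ \ \forall i\in\mathcal I_1\cup\dots\cup\mathcal I_t\}.
$$

For a real vector $\boldsymbol\eta$, put $\boldsymbol\Psi_k(\boldsymbol\eta)=\sum_i\eta_i\mathbf A_{ik}$. Given positive weights $\mathbf y=(y_i)_{i\in\mathcal I}$, let $\mathbf y^t$ equal $\mathbf y$ on $\mathcal I_t$ and zero elsewhere. The *layered strategy* has $\mathbf S_k=\mathbf 0$ for $k\notin\mathcal A$ and $\mathbf S_k=p_k\mathbf v_k\mathbf v_k^H$ for $k\in\mathcal A$, where

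$$
\mathbf v_k=\mathbf B_k^{-1}\mathbf h_k,\qquad \mathbf B_k=\mathbf h_k\mathbf h_k^H+\sum_{t=1}^T\boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\mathbf y^t), \tag{3}
$$

$$
\mathbf p=\mathbf M^{-1}\,[\,y_k\sigma_k^2\,]_{k\in\mathcal A},\qquad
[\mathbf M]_{kj}=\delta_{kj}\,\mathbf v_k^H\boldsymbol\Psi_k(\mathbf y^{t(k)})\mathbf v_k-y_k\,\mathbf v_j^H\mathbf A_{kj}\mathbf v_j. \tag{4}
$$

We write $P_l(\mathbf y)$ for the left-hand side of (2) under this strategy.

**Lemma 1.** The following holds for every layering and all positive weights.

1. $\mathbf B_k$ is invertible, and $\mathbf v_k$ is the unique solution to
$$
\mathbf h_k^H\mathbf v_k=1,\qquad \boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\mathbf y^t)\mathbf v_k=\mathbf 0,\quad t=1,\dots,T. \tag{5}
$$
2. The strategy is unchanged if the weights of one layer are multiplied by a common positive number.
3. There is a real polynomial $\Delta(\mathbf y)$, non-zero whenever $\mathbf M$ is invertible, such that $\Delta$ and all entries of $\Delta\mathbf S_k$ are polynomials in $\mathbf y$ of degree less than $2NK$.

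*Proof:* Since $\boldsymbol\Psi_k(\mathbf y^t)$ is Hermitian and vanishes on $\mathcal U_k^t$, the range of $\boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\mathbf y^t)$ lies in the orthogonal complement of $\mathcal U_k^t$ within $\mathcal U_k^{t-1}$. The $T+1$ terms of $\mathbf B_k$ thus have mutually orthogonal ranges, and $\mathbf B_k\mathbf v_k=\mathbf h_k$ is equivalent to (5).

If $\mathbf B_k\mathbf z=\mathbf 0$, each term annihilates $\mathbf z$, so $\mathbf z\in\mathcal U_k^0$. Whenever $\mathbf z\in\mathcal U_k^{t-1}$, we get $\mathbf z^H\boldsymbol\Psi_k(\mathbf y^t)\mathbf z=0$ and hence $\mathbf z\in\mathcal U_k^t$. Therefore $\mathbf z\in\mathcal U_k^T=\{\mathbf 0\}$, which proves the first part.

Scaling a layer does not affect (5), and it only scales some of the linear equations for $\mathbf p$. This proves the second part.

Finally, rescaling $\mathbf v_j$ in (4) rescales column $j$ of $\mathbf M$ and leaves $\mathbf S_j$ unchanged. We may thus use $\operatorname{adj}(\mathbf B_j)\mathbf h_j$, which has degree at most $N-1$. The entries of $\mathbf M$ then have degree at most $2N-1$. Let $\Delta$ be its determinant. By Cramer's rule, all the stated degrees are at most $K(2N-1)$. ∎

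The next lemma shows that layered strategies reach every Pareto optimal point.

**Lemma 2.** Let $\boldsymbol\gamma\ne\mathbf 0$ be Pareto optimal. There are a layering with $\mathcal A=\{k:\gamma_k>0\}$ and positive weights $\bar{\mathbf y}$ such that $\mathbf M$ is invertible and the layered strategy $(\bar{\mathbf p},\bar{\mathbf v})$ is feasible and attains $\boldsymbol\gamma$. Furthermore:

1. $P_l(\bar{\mathbf y})=q_l$ for all $l\in\mathcal I\cap\mathcal L$.
2. $0\notin\mathcal I_1$ and $\sum_{k\in\mathcal I_1\cap\mathcal A}\bar y_k\sigma_k^2=\sum_{l\in\mathcal I_1\cap\mathcal L}\bar y_lq_l>0$.
3. For each $t$, a real vector $\boldsymbol\eta$ supported on $\mathcal I_t$ satisfies
$$
\boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\boldsymbol\eta)\bar{\mathbf v}_k=\mathbf 0\qquad\forall k\in\mathcal A, \tag{6}
$$
$$
\bar{\mathbf v}_k^H\boldsymbol\Psi_k(\boldsymbol\eta)\bar{\mathbf v}_k=\eta_k/\gamma_k\qquad\forall k\in\mathcal A\setminus(\mathcal I_1\cup\dots\cup\mathcal I_{t-1}) \tag{7}
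$$
if and only if it is a multiple of $\bar{\mathbf y}^t$.

*Proof:* See Appendix A. ∎

**Theorem 1.** The layered strategies form an explicit parametrization with $K+L-2$ parameters. The formulas are rational, have degree less than $2NK$, and are evaluated in a number of operations that is polynomial in $N,K,L$.

*Proof:* The point $\boldsymbol\gamma=\mathbf 0$ is attained by the zero strategy. For other points, we apply Lemma 2.

Scale the first layer so that both sums in Lemma 2.2 equal one. Use their terms as parameters, omitting one term from each sum. Scale every other layer so that its largest weight is one, and use the remaining weights as parameters. All parameters lie in $[0,1]$. Since $T\ge2$ and $|\mathcal I|\le K+L+1$, their number is

$$
|\mathcal I|-2-(T-1)\le K+L-2 .
$$

The weights are affine in the parameters, so Lemma 1 gives the degree. There are finitely many layerings. Each projection is rational in the data once a maximal independent subset of its defining equations has been chosen. The list of formulas is therefore finite. Its evaluation only involves linear algebra on matrices of polynomial size. ∎

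If the first layer gives $\boldsymbol\Psi_k(\mathbf y^1)\succ\mathbf 0$ for all $k$, the later layers have no effect and (3)–(4) reduce to the formulas of [7]. In Example 1, the first layer holds user 1 and its power constraint, with weights $(1,1)$. The second layer holds user 2 and its power constraint, with weights $(2/3,1)$. This gives $\mathbf v_1=[\tfrac12\ \tfrac12]^T$, $\mathbf v_2=[0\ 1]^T$, and $\mathbf p=[2\ 1]^T$, which attains the missing point.

The construction of the layers is a form of facial reduction [15], and (5) is a layered least-squares problem in the sense of [16].

### B. Removing the Dependence on the Number of Power Constraints

Theorem 1 uses only one linear consequence of the equations $P_l=q_l$. We now use all of them. The key fact is that they leave at most $K-1$ degrees of freedom to first order, even for degenerate channels and redundant constraints.

**Lemma 3.** Take the layering and weights of Lemma 2. Scale each layer so that one of its weights equals one, choosing $y_0$ in the last layer, and keep these $T$ weights fixed. The Jacobian of $(P_l)_{l\in\mathcal I\cap\mathcal L}$ at $\bar{\mathbf y}$, with respect to the other weights, has a null space of dimension at most $K-1$.

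*Proof:* See Appendix B. ∎

Next, we express a non-singular solution to a polynomial system through a single number. Let $F_1,\dots,F_\rho$ be real polynomials of degree less than $d$ in $\mathbf x=[x_1\dots x_\rho]^T$, and let $z$ be an auxiliary variable. Repeated use of the substitutions

$$
x_i^d\ \longrightarrow\ zF_i(\mathbf x),\qquad i=1,\dots,\rho, \tag{8}
$$

turns any polynomial into a combination of the $d^\rho$ monomials whose exponents are all below $d$. The process terminates because each substitution lowers the degree in $\mathbf x$. The result is unique because the polynomials $x_i^d-zF_i$ have pairwise coprime leading monomials and thus form a Gröbner basis.

Let $\mathbf X_i(z)$ be the $d^\rho\times d^\rho$ matrix that represents multiplication by $x_i$ followed by this reduction. Its entries have degree at most $\rho d$ in $z$. Put $\mathbf G=\tau\mathbf I-\sum_iu_i\mathbf X_i(z)$. For integers $b$ and $e$, define

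$$
x_i(\tau)=\frac{[z^e]\operatorname{tr}\{\mathbf X_i\operatorname{adj}\mathbf G\}}{[z^e]\operatorname{tr}\{\operatorname{adj}\mathbf G\}},\qquad\text{with }\mathbf u=[1\ \ b\ \dots\ b^{\rho-1}]^T. \tag{9}
$$

The following lemma combines the generalized characteristic polynomial of [17] with the rational univariate representation [18], [19]. These techniques are classical, and we include a proof of the version that we need.

**Lemma 4.** Let $\bar{\mathbf x}$ be a common zero of $F_1,\dots,F_\rho$ at which their Jacobian is invertible. There are integers $1\le b\le\rho d^\rho$ and $0\le e\le\rho d^{\rho+1}$ such that (9) is defined and returns $\bar{\mathbf x}$ at $\tau=\mathbf u^T\bar{\mathbf x}$. This $\tau$ is a simple root of $[z^e]\det\mathbf G$.

*Proof:* See Appendix C. ∎

We are now ready for the main result.

**Theorem 2.** For all $K_r,K_c,L,N$, there is an explicit parametrization with $K=K_rK_c$ parameters. It consists of the layered strategies (3)–(4) in which:

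- One weight per layer equals one;
- At most $K-1$ weights are free;
- The remaining $\rho\le L$ weights are computed by (9) from the free weights and one more parameter $\tau$. Here, $d=2NK$ and $F_1,\dots,F_\rho$ are taken among the polynomials $\Delta\cdot(P_l-q_l)$.

The formulas are rational. Their degree and the number of operations needed to evaluate one of them are both $(2NK)^{O(L)}$.

*Proof:* Let $\boldsymbol\gamma\neq\mathbf 0$ be Pareto optimal, and take $\bar{\mathbf y}$ as in Lemma 3. Let $\rho\le L$ be the rank of the Jacobian in that lemma, and select an invertible $\rho\times\rho$ submatrix. Call the weights of its columns $\mathbf x$, and call the other non-fixed weights free. The number of free weights is the dimension of the null space, which is at most $K-1$. If $\rho=0$, there is nothing to eliminate.

For each selected row $l$, the polynomial $\Delta\cdot(P_l-q_l)$ has degree less than $d$ by Lemma 1. Set the free weights to their values in $\bar{\mathbf y}$. Since $P_l(\bar{\mathbf y})=q_l$ and $\Delta(\bar{\mathbf y})\ne0$, these $\rho$ polynomials vanish at $\bar{\mathbf x}$ with an invertible Jacobian. By Lemma 4, (9) returns $\bar{\mathbf x}$ for some $b,e$ and $\tau=\mathbf u^T\bar{\mathbf x}>0$. Then (3)–(4) give a feasible strategy that attains $\boldsymbol\gamma$.

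The free weights and $\tau$ are positive, so each can be written as $\theta/(1-\theta)$ with $\theta\in(0,1)$. The layering, the fixed weights, the submatrix, and $b,e$ range over finite sets that depend only on the size of the system. This proves that we have an explicit parametrization with $K$ parameters.

It remains to bound the cost and the degree. The coefficients of the $F_i$ follow by interpolation from $d^\rho$ evaluations, each of polynomial cost. The matrices $\mathbf X_i$ follow by reducing the monomials of degree at most $\rho d$ in order of increasing degree. There are $\binom{\rho d+\rho}{\rho}\le(3(d+1))^\rho$ such monomials. Formula (9) is then linear algebra on matrices whose size and degree in $z$ are $d^{O(L)}$.

The entries of $\mathbf X_i$ have degree at most $\rho d^2$ in the free weights, so (9) has degree $d^{O(L)}$. Substitution into (3)–(4) and the change of variables to $\boldsymbol\theta$ multiply this degree by a factor $O(dK)$. ∎

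The last statement of Lemma 4 shows that $\tau$ can be traded for one root extraction.

**Corollary 1.** Every Pareto optimal point is attained using $K-1$ parameters, arithmetic operations, and one root of a univariate polynomial of degree at most $(2NK)^L$.

This extends the one-parameter description of the two-user interference channel [13], [14], where the polynomial is a cubic, to all systems. Table I compares the parameter counts. Theorem 2 saves $L-2$ parameters compared with [8], so it is a strict improvement for every $L\ge3$.

**Table I: Number of parameters**

| Scenario | [7] | [8] | Theorem 2 |
|---|---|---|---|
| General system | $K+L$ | $K+L-2$ | $K$ |
| MISO interference channel, $K_c=1$ | $2K_r$ | $2K_r-2$ | $K_r$ |
| Per-antenna power constraints | $K+N$ | $K+N-2$ | $K$ |

Theorem 2 does not make (P1) easy to solve. The list contains exponentially many formulas, and the evaluation cost is exponential in $L$. The next section shows that the parameter count is optimal and that the exponential growth of the degree is unavoidable.

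## V. Lower Bounds for Explicit Parametrizations

We construct a system whose Pareto boundary has dimension $K-1$ and whose optimal beamforming direction is a fixed algebraic function of the data. If there are only $K-1$ parameters, all of them are needed to move along the boundary, and none is left to describe the direction.

### A. A System with a Rigid Beamforming Direction

Let $n\ge1$ and $N\ge K_r+n(L-1)$, and number the power constraints $1,\dots,L$. A single base station has one antenna labeled $0$ and antennas labeled $(l,i)$ for $1\le l<L$ and $1\le i\le n$. The remaining antennas, at least $K_r-1$ of them, are called spare.

All subcarriers have the same channels and unit noise. Terminal 1 has channel coefficient one on the non-spare antennas. Each other terminal has coefficient one on a spare antenna of its own. All other coefficients are zero.

For positive numbers $\beta,x_1,\dots,x_{L-1}$, define

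$$
R_0(X)=\sum_{i=1}^n\frac1{(1+iX)^2},\qquad R_1(X)=\sum_{i=1}^n\frac{i}{(1+iX)^2},
$$

$$
\kappa=\beta+\sum_{l<L}R_0(x_l),\qquad q_l=\frac{R_1(x_l)}{\kappa}\quad(l<L),\qquad q_L=1. \tag{10}
$$

The constraint matrices are diagonal, with the following entries:

- Every $\mathbf Q_l$ has entry $q_l$ on the spare antennas.
- $\mathbf Q_L$ has entry $1/\beta$ on antenna $0$ and entry one on all antennas $(l,i)$.
- For $l<L$, $\mathbf Q_l$ has entry $i$ on antenna $(l,i)$ and zero on the other non-spare antennas.

For a stream $k$ of terminal 1, let $\mathbf d_k$ be zero on the spare antennas and

$$
[\mathbf d_k]_0=\frac{\beta}{\sqrt\kappa},\qquad[\mathbf d_k]_{(l,i)}=\frac{1}{\sqrt\kappa\,(1+ix_l)}. \tag{11}
$$

For all other streams, let $\mathbf d_k=\mathbf h_k$.

**Lemma 5.** Let $s_k>0$ and $\sum_ks_k=1$. The strategy $\mathbf S_k=s_k\mathbf d_k\mathbf d_k^T$ is feasible and its SINR vector is Pareto optimal. No other feasible strategy attains this vector.

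*Proof:* By construction, $\mathbf d_k^T\mathbf Q_l\mathbf d_k=q_l$ for all $k,l$, which gives feasibility. Put $\boldsymbol\Omega=\mathbf Q_L+\sum_{l<L}x_l\mathbf Q_l\succ\mathbf 0$ and $\bar q=1+\sum_{l<L}x_lq_l$. Then $\boldsymbol\Omega\mathbf d_k$ is parallel to $\mathbf h_k$ and $\mathbf d_k^T\boldsymbol\Omega\mathbf d_k=\bar q$. For any feasible strategy, the Cauchy–Schwarz inequality gives

$$
\sum_k\frac{\mathrm{SINR}_k}{(\mathbf h_k^T\mathbf d_k)^2}\le\sum_k\frac{\mathbf h_k^H\mathbf S_k\mathbf h_k}{(\mathbf h_k^T\mathbf d_k)^2}\le\frac1{\bar q}\sum_k\operatorname{tr}\{\boldsymbol\Omega\mathbf S_k\}\le1 .
$$

The stated strategy causes no interference and gives equality throughout, so it is Pareto optimal. Equality in the second step forces each $\mathbf S_k$ to be a multiple of $\mathbf d_k\mathbf d_k^T$. The SINRs then determine the multiples. ∎

### B. Bounds on the Number of Parameters and the Degree

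**Theorem 3.** Consider an explicit parametrization with $m$ parameters, in which radical formulas are allowed.

1. If $N\ge K_r$, then $m\ge K-1$.
2. If $L\ge2$ and $N\ge K_r+3$, then $m\ge K$.
3. Let $N\ge K_r+n(L-1)$ with $n\geq1$, and write $m=K-1+r$. If the formulas are rational of degree at most $D$, where $D\ge1$, then
$$
(2D)^r\ge(2n)^{L-1}. \tag{12}
$$

*Proof:* The list contains finitely many constants. Let $\mathbb K\subset\mathbb C$ be the algebraic closure of the field generated by them and their conjugates. This field is countable. In Lemma 5, we can therefore choose $\beta,x_1,\dots,x_{L-1}$ and $K-1$ of the $s_k$ to be algebraically independent over $\mathbb K$. The data belong to the field

$$
\mathbb F=\mathbb K(\beta,q_1,\dots,q_{L-1}).
$$

By the uniqueness in Lemma 5, some formula returns exactly $\mathbf S_k=s_k\mathbf d_k\mathbf d_k^T$ at some $\boldsymbol\theta$. The field $\mathbb F(\boldsymbol\theta)$ is closed under conjugation, so the entries of $\mathbf S_k$ are expressible by radicals over it. The same then holds for

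$$
s_k=\operatorname{tr}\{\mathbf Q_L\mathbf S_k\}\qquad\text{and}\qquad x_l=\frac{[\mathbf S_1]_{0,0}}{\beta\,[\mathbf S_1]_{(l,1),0}}-1, \tag{13}
$$

where stream 1 belongs to terminal 1. In particular, the transcendence degree satisfies

$$
\operatorname{trdeg}_{\mathbb F}\mathbb F(\boldsymbol\theta)\ge K-1. \tag{14}
$$

Repeating a power constraint changes neither the feasible set nor $\mathbb F$. Part 1 thus follows from (14), applied to the construction with one constraint.

For part 2, use the construction with two constraints and $n=3$, repeating a constraint if $L>2$. Suppose that $m=K-1$. By (14), the entries of $\boldsymbol\theta$ are algebraically independent over $\mathbb F$. According to (10), $x_1$ solves

$$
R_1(X)=q_1R_0(X)+q_1\beta. \tag{15}
$$

The coefficients $q_1$ and $q_1\beta$ are algebraically independent over $\mathbb K$ and generate $\mathbb F$. Hence, (15) describes the intersection of a generic line with the plane curve parametrized by $X\mapsto[1:R_0(X):R_1(X)]$.

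This parametrization meets the line at infinity only at $X=-1,-\frac12,-\frac13$. Each has multiplicity two, and the images $[0:1:1]$, $[0:1:2]$, $[0:1:3]$ are distinct. The map to the normalization of the curve is therefore totally ramified at three points. If its degree is $a$, the Riemann–Hurwitz formula gives $3(a-1)\le2a-2$, so $a=1$. The parametrization is thus birational, and the curve has degree six.

For an irreducible complex projective curve, the monodromy group of a generic hyperplane section is the full symmetric group [20, Ch. III, §1]. The Galois group of (15) over $\mathbb F$ is therefore the symmetric group on six letters. It is unchanged by the purely transcendental extension to $\mathbb F(\boldsymbol\theta)$. Since it is transitive and not solvable, $x_1$ is not expressible by radicals over $\mathbb F(\boldsymbol\theta)$. This contradicts (13).

Part 3 is proved in Appendix D. ∎

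Combining Theorems 1–3 determines the minimum.

**Corollary 2.** Let $N\ge K_r+3$. The smallest number of parameters in an explicit parametrization is

$$
K_rK_c-1\quad\text{if }L=1,\qquad\qquad K_rK_c\quad\text{if }L\ge2 .
$$

The value is the same whether or not radicals are allowed.

The bound (12) also shows what the reduction must cost. Fix $K_r$, $K_c$, and $L\geq 2$, and let $N$ grow. With $K$ parameters, the degree must be $\Omega(N^{L-1})$, so the exponent $O(L)$ in Theorem 2 has the right order. A degree of $O(N)$ requires $r\ge L-1$. The count $K+L-2$ in Theorem 1 is therefore optimal among rational formulas whose degree is linear in the number of antennas.

Galois groups have been used to rule out closed-form solutions to individual optimization problems in [21], and algebraic degrees of quadratically constrained programs are computed in [22]. Theorem 3 differs in that the formula may contain free parameters.

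## VI. Prescribed Quality Functions

One parameter per terminal and subcarrier is needed because the parametrization has to serve all quality functions at once. If $g_1,\dots,g_{K_r}$ are known and only $f$ is left open, it is enough to attain the Pareto optimal *performance vectors* $(g_1,\dots,g_{K_r})$. In this section, Definition 1 is modified accordingly.

We assume that each $g_k$ is a strictly increasing transformation of a function that is semialgebraic over $\mathbb Q$. This covers the data rate $\log_2\prod_c(1+\mathrm{SINR}_{kc})$ and the negative sum of mean square errors $-\sum_c(1+\mathrm{SINR}_{kc})^{-1}$, where $c$ runs over the subcarriers of terminal $k$.

**Theorem 4.** For such quality functions, there is an explicit parametrization by rational formulas with $K_r$ parameters. If $L\ge2$ and $N\ge K_r+3$, there is none with fewer parameters, even if radicals are allowed.

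*Proof:* Increasing transformations preserve Pareto optimality, so we may assume that the $g_k$ are semialgebraic. Let $\mathcal G$ be the set of pairs $(\mathbf a,\mathbf r)$, where $\mathbf a$ is the data of a system and $\mathbf r$ is one of its Pareto optimal performance vectors.

We use three standard facts [23]: quantifier elimination and definable choice for real closed fields, and the compactness theorem. By the first two, $\mathcal G$ is semialgebraic over $\mathbb Q$, and so is some map $\mathbf s(\mathbf a,\mathbf r)$ that lists the real coordinates of a feasible strategy attaining $\mathbf r$. Their defining conditions and first-order properties carry over to every real closed field.

Take $(\mathbf a,\mathbf r)\in\mathcal G$ with coordinates in any such field. If the entries of $\mathbf r$ were algebraically independent over $\mathbb Q(\mathbf a)$, a whole neighborhood of $\mathbf r$ would be Pareto optimal, which is impossible. Each entry of $\mathbf s$ is algebraic over $\mathbb Q(\mathbf a,\mathbf r)$, because it is the only solution to a semialgebraic condition. Hence, $\mathbb Q(\mathbf a,\mathbf s)$ has transcendence degree at most $K_r-1$ over $\mathbb Q(\mathbf a)$.

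By the primitive element theorem, this extension is generated by $K_r$ elements $\theta_i$. Replacing $\theta_i$ by one of $\pm\theta_i^{\pm1}$ puts it in $[0,1]$. Thus, $\mathbf s(\mathbf a,\mathbf r)$ is the value of a rational formula over $\mathbb Q$ with $K_r$ parameters.

For each formula, the statement that it returns $\mathbf s(\mathbf a,\mathbf r)$ for some $\boldsymbol\theta$ is a first-order condition on $(\mathbf a,\mathbf r)$. We have shown that these conditions cover $\mathcal G$ in every real closed field. By the compactness theorem, finitely many of them cover $\mathcal G$ over $\mathbb R$.

For the lower bound, use the system of Section V-A on the first subcarrier and zero channels on the others. The performance vector then determines the SINRs on the first subcarrier, and the two notions of Pareto optimality coincide. The proof of parts 1 and 2 of Theorem 3 applies to the $K_r$ streams on that subcarrier. ∎

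In contrast to Theorem 2, this proof neither displays the formulas nor bounds their size.

## VII. Conclusion

We determined how many parameters an explicit description of optimal multicell precoding needs. One parameter per terminal and subcarrier is sufficient under any number of linear power constraints. With two or more constraints, this number cannot be lowered by any formula built from arithmetic and radicals. The construction arranges the Lagrange multipliers in layers, which recovers the Pareto optimal points that earlier formulas miss, and then replaces up to $L$ of them by a single parameter. With prescribed rate or mean square error measures, the minimum is one parameter per terminal.

Two questions remain open. First, the lower bound concerns parametrizations that handle all linear power constraints. It does not decide whether $K-1$ parameters and radicals suffice under per-transmitter constraints alone, as they do in [13], [14]. Second, (12) bounds the degree and not the number of operations. It does not exclude formulas with $K$ parameters that can be evaluated in time polynomial in $L$.

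## Appendix A: Proof of Lemma 2

Start from a feasible strategy that attains $\boldsymbol\gamma$ and switch off the streams outside $\mathcal A$. For $k\in\mathcal A$, replace $\mathbf S_k$ by

$$
\frac{\mathbf S_k\mathbf h_k\mathbf h_k^H\mathbf S_k}{\mathbf h_k^H\mathbf S_k\mathbf h_k}\preceq\mathbf S_k .
$$

This keeps the signal power and increases no interference or transmit power (cf. [7, Theorem 1]). The feasible rank-one strategies on $\mathcal A$ with SINRs at least $\boldsymbol\gamma$ thus form a non-empty compact set. Choose one with the smallest total power $q_0=\sum_k\operatorname{tr}\{\mathbf S_k\}$. It attains $\boldsymbol\gamma$ by Pareto optimality. Write it as $\bar p_k\bar{\mathbf v}_k\bar{\mathbf v}_k^H$ with $\mathbf h_k^H\bar{\mathbf v}_k=1$ and $\bar p_k>0$.

From now on, $k$ and $j$ range over $\mathcal A$. Define

$$
\varphi_i(\mathbf p,\mathbf v)=\sum_jp_j\mathbf v_j^H\mathbf A_{ij}\mathbf v_j+\begin{cases}\sigma_i^2-p_i/\gamma_i,& i\in\mathcal A,\\ -q_i,& i\in\mathcal L\cup\{0\}.\end{cases}
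$$

When $\mathbf h_k^H\mathbf v_k=1$ for all $k$, the inequalities $\varphi_i\le0$ express the SINR targets and the power constraints. All of them hold at $(\bar{\mathbf p},\bar{\mathbf v})$. For any real $\boldsymbol\eta$,

$$
\sum_i\eta_i\varphi_i=\sum_kp_k\Big(\mathbf v_k^H\boldsymbol\Psi_k(\boldsymbol\eta)\mathbf v_k-\frac{\eta_k}{\gamma_k}\Big)+\sum_k\eta_k\sigma_k^2-\sum_{l\in\mathcal L\cup\{0\}}\eta_lq_l. \tag{16}
$$

We build the layers inductively. Assume that the layers $s<t$ have been chosen, that their weights satisfy (6)–(7), and that $\varphi_i(\bar{\mathbf p},\bar{\mathbf v})=0$ for all their indices. Call these indices *assigned*, and assume that $0$ is unassigned. Let

$$
\mathcal X=\{(\mathbf p,\mathbf v):\ p_k>0,\ \ \mathbf v_k\in\bar{\mathbf v}_k+\mathcal U_k^{t-1},\ \ p_k=\bar p_k\text{ for assigned }k\}.
$$

In the coordinates $(p_k,\,p_k\mathbf v_k)$, the set $\mathcal X$ is convex. Each $\varphi_i$ is convex in these coordinates, being a sum of quadratic-over-linear and affine terms.

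*The assigned constraints vanish on $\mathcal X$.* Let $i$ be assigned. Then $\mathbf A_{ij}\mathbf v_j=\mathbf A_{ij}\bar{\mathbf v}_j$ on $\mathcal X$ for every $j$. If $j$ is unassigned, (7) for the layer of $i$ gives $\mathbf A_{ij}\bar{\mathbf v}_j=\mathbf 0$. If $j$ is assigned, $p_j$ is fixed. Hence, $\varphi_i$ is constant on $\mathcal X$ and equals zero.

*The remaining constraints cannot all be strict.* If some stream is unassigned, let $\mathcal R$ consist of the unassigned indices in $\mathcal A\cup\mathcal L$. Otherwise, let it consist of the unassigned indices in $\mathcal L\cup\{0\}$. No point of $\mathcal X$ has $\varphi_i<0$ for all $i\in\mathcal R$. Such a point would contradict Pareto optimality in the first case and the minimality of $q_0$ in the second.

*Choice of the next layer.* If finitely many real-valued convex functions cannot all be negative at a point of a convex set, some non-trivial non-negative combination of them is non-negative on that set [24, Theorem 21.1]. This gives $\boldsymbol\eta\ge\mathbf 0$, non-zero and supported on $\mathcal R$, with $\sum_i\eta_i\varphi_i\ge0$ on $\mathcal X$.

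It follows that $\eta_i\varphi_i(\bar{\mathbf p},\bar{\mathbf v})=0$ for all $i$ and that $(\bar{\mathbf p},\bar{\mathbf v})$ minimizes (16) over $\mathcal X$. Stationarity in $\mathbf v_k$ gives (6), and stationarity in the unassigned $p_k$ gives (7).

Consider all non-zero, non-negative solutions to (6)–(7) that are supported on $\{i\in\mathcal R:\varphi_i(\bar{\mathbf p},\bar{\mathbf v})=0\}$. Let $\bar{\mathbf y}^t$ be one with minimal support, and let $\mathcal I_t$ be that support. Suppose that a real solution supported on $\mathcal I_t$ were not a multiple of $\bar{\mathbf y}^t$. Adding a suitable multiple of it to $\bar{\mathbf y}^t$ would give a non-zero, non-negative solution with smaller support. This proves property 3 and completes the induction step.

*Conclusion.* Each layer is non-empty, so the index $0$ is eventually assigned, and we stop there. This happens only after all streams have been assigned, so we obtain a layering with $0\notin\mathcal I_1$.

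Insert $\boldsymbol\eta=\bar{\mathbf y}^1$ into (16) at $(\bar{\mathbf p},\bar{\mathbf v})$. The left-hand side is zero, and so is the first sum by (7). The two sums in property 2 are thus equal, and they are positive since $\bar{\mathbf y}^1\neq\mathbf 0$.

By (6) and Lemma 1, formula (3) returns $\bar{\mathbf v}_k$. By (7), the equations $\bar y_k\varphi_k=0$ read $\mathbf M\bar{\mathbf p}=[\bar y_k\sigma_k^2]_k$. The matrix $\mathbf M\operatorname{diag}(\bar{\mathbf p})$ has non-positive off-diagonal entries and positive row sums. It is strictly diagonally dominant and hence invertible, so (4) returns $\bar{\mathbf p}$. Property 1 holds because all assigned constraints are tight. ∎

## Appendix B: Proof of Lemma 3

Let $\mathbf y$ vary near $\bar{\mathbf y}$, and let $\mathbf v(\mathbf y),\mathbf p(\mathbf y)$ be given by (3)–(4). For $k\in\mathcal A$, define

$$
\Gamma_k(\mathbf y)=\frac{y_k}{\mathbf v_k^H\boldsymbol\Psi_k(\mathbf y^{t(k)})\mathbf v_k}.
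$$

By (7), $\Gamma_k(\bar{\mathbf y})=\gamma_k$. By (4), the functions of Appendix A satisfy

$$
\varphi_k(\mathbf p(\mathbf y),\mathbf v(\mathbf y))=\frac{p_k}{\Gamma_k}-\frac{p_k}{\gamma_k},\qquad\varphi_l(\mathbf p(\mathbf y),\mathbf v(\mathbf y))=P_l-q_l. \tag{17}
$$

We show that the derivative of $\boldsymbol\Gamma$ maps the null space injectively into a hyperplane of $\mathbb R^{|\mathcal A|}$.

*Step 1: Triangular structure.* We first note the implication

$$
\boldsymbol\Pi_k^{s-1}\boldsymbol\Psi_k(\mathbf y^s)\bar{\mathbf v}_k=\mathbf 0\ \ \forall s<t\quad\Longrightarrow\quad\mathbf v_k(\mathbf y)-\bar{\mathbf v}_k\in\mathcal U_k^{t-1}. \tag{18}
$$

Indeed, the difference $\mathbf z$ lies in $\mathcal U_k^0$. If $\mathbf z\in\mathcal U_k^{s-1}$ with $s<t$, then (5) and the assumption give $\mathbf z^H\boldsymbol\Psi_k(\mathbf y^s)\mathbf z=0$, so $\mathbf z\in\mathcal U_k^s$.

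By (7), $\mathbf A_{ik}\bar{\mathbf v}_k=\mathbf 0$ for all $i$ in layers before $t(k)$. Thus, (18) applies with $t=t(k)$ for every $\mathbf y$, and $\mathbf A_{ik}\mathbf v_k(\mathbf y)=\mathbf 0$ for these $i$. Consequently, $\mathbf M$ is block lower triangular with respect to the layers, and

$$
\mathbf v_k^H\boldsymbol\Psi_k(\mathbf y^t)\mathbf v_k=y_k^t/\Gamma_k\qquad\text{whenever }t(k)\ge t. \tag{19}
$$

Next, suppose that $\mathbf y$ agrees with $\bar{\mathbf y}$ on all layers before $t$. Then (18) applies to every $k$, so the rows of $\mathbf M$ in these layers are unchanged. By triangularity,

$$
\mathbf v_k(\mathbf y)-\bar{\mathbf v}_k\in\mathcal U_k^{t-1}\ \ \forall k,\qquad p_k(\mathbf y)=\bar p_k\ \text{ if }t(k)<t. \tag{20}
$$

*Step 2: The image lies in a hyperplane.* Let $\dot{\mathbf y}$ belong to the null space, with zeros at the fixed weights. Dots denote derivatives at $\bar{\mathbf y}$ in this direction. By (17), $\dot\varphi_l=0$ for $l\in\mathcal I\cap\mathcal L$ and $\dot\varphi_k=-\bar p_k\dot\Gamma_k/\gamma_k^2$. Differentiating (16) for a fixed $\boldsymbol\eta$ gives

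$$
\sum_i\eta_i\dot\varphi_i=\sum_k\dot p_k\Big(\bar{\mathbf v}_k^H\boldsymbol\Psi_k(\boldsymbol\eta)\bar{\mathbf v}_k-\frac{\eta_k}{\gamma_k}\Big)+2\sum_k\bar p_k\operatorname{Re}\{\dot{\mathbf v}_k^H\boldsymbol\Psi_k(\boldsymbol\eta)\bar{\mathbf v}_k\}. \tag{21}
$$

For $\boldsymbol\eta=\bar{\mathbf y}^1$, the right-hand side vanishes by (6)–(7), since $\dot{\mathbf v}_k\in\mathcal U_k^0$. Therefore,

$$
\sum_{k\in\mathcal I_1\cap\mathcal A}\frac{\bar y_k\bar p_k}{\gamma_k^2}\,\dot\Gamma_k=0 .
$$

This equation is non-trivial by Lemma 2.2.

*Step 3: Injectivity.* Suppose that also $\dot{\boldsymbol\Gamma}=\mathbf 0$, so that $\dot\varphi_i=0$ for all $i\in\mathcal I\setminus\{0\}$. Assume inductively that $\dot{\mathbf y}$ vanishes on the layers before $t$, and put $\boldsymbol\eta=\dot{\mathbf y}^t$. By (20), $\dot{\mathbf v}_k\in\mathcal U_k^{t-1}$ for all $k$, and $\dot p_k=0$ if $t(k)<t$.

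Differentiate (19). The terms with $\dot{\mathbf v}_k$ vanish by (5), so $\boldsymbol\eta$ satisfies (7). The first sum on the right-hand side of (21) is therefore zero. The left-hand side is zero as well, since $\eta_0=0$. Differentiating (5) gives

$$
\boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\boldsymbol\eta)\bar{\mathbf v}_k=-\boldsymbol\Pi_k^{t-1}\boldsymbol\Psi_k(\bar{\mathbf y}^t)\dot{\mathbf v}_k. \tag{22}
$$

Hence, (21) reduces to

$$
\sum_k\bar p_k\,\dot{\mathbf v}_k^H\boldsymbol\Psi_k(\bar{\mathbf y}^t)\dot{\mathbf v}_k=0 .
$$

All terms are non-negative, so $\boldsymbol\Psi_k(\bar{\mathbf y}^t)\dot{\mathbf v}_k=\mathbf 0$ for every $k$. By (22), $\boldsymbol\eta$ also satisfies (6).

Lemma 2.3 now shows that $\boldsymbol\eta$ is a multiple of $\bar{\mathbf y}^t$. It vanishes at the fixed weight of layer $t$, so $\boldsymbol\eta=\mathbf 0$. By induction, $\dot{\mathbf y}=\mathbf 0$. The null space thus has dimension at most $|\mathcal A|-1\le K-1$. ∎

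## Appendix C: Proof of Lemma 4

Regard $\tau$ and $\mathbf u$ as variables. Over the algebraic closure of $\mathbb C(z)$, the system $x_i^d=zF_i(\mathbf x)$ has $d^\rho$ solutions $\boldsymbol\xi_j(z)$, counted with multiplicity. They are Puiseux series in $1/z$ that converge for large $z$.

The eigenvalues of multiplication by a polynomial, modulo a zero-dimensional system, are its values at the solutions, with the same multiplicities [25, Ch. 4, §2]. Thus,

$$
\det\mathbf G=\prod_{j=1}^{d^\rho}\big(\tau-\mathbf u^T\boldsymbol\xi_j(z)\big).
$$

Let $e\le\rho d^{\rho+1}$ be the degree in $z$ of this polynomial, and let $\chi(\tau,\mathbf u)=[z^e]\det\mathbf G$. Then $\chi$ is the product of the leading coefficients of the factors. A bounded solution contributes $\tau-\mathbf u^T\boldsymbol\xi_j(\infty)$. An unbounded solution contributes a non-zero linear form in $\mathbf u$.

Apply the implicit function theorem to $F_i(\mathbf x)-x_i^d/z=0$ at $\mathbf x=\bar{\mathbf x}$ and $1/z=0$. It shows that exactly one solution tends to $\bar{\mathbf x}$ and that this solution is simple. Hence,

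$$
\chi(\tau,\mathbf u)=(\tau-\mathbf u^T\bar{\mathbf x})\,\tilde\chi(\tau,\mathbf u),
$$

where $\tilde\chi(\mathbf u^T\bar{\mathbf x},\mathbf u)$ is a product of $d^\rho-1$ non-zero linear forms in $\mathbf u$. Each form vanishes at $\mathbf u=[1\ b\dots b^{\rho-1}]^T$ for at most $\rho-1$ values of $b$. Some $b\in\{1,\dots,\rho d^\rho\}$ therefore makes all of them non-zero.

At this $\mathbf u$ and $\tau=\mathbf u^T\bar{\mathbf x}$, we have

$$
\chi=0,\qquad\frac{\partial\chi}{\partial\tau}=\tilde\chi\ne0,\qquad\frac{\partial\chi}{\partial u_i}=-\bar x_i\tilde\chi .
$$

By Jacobi's formula, the denominator of (9) is $\partial\chi/\partial\tau$ and the numerator is $-\partial\chi/\partial u_i$. ∎

## Appendix D: Proof of Part 3 of Theorem 3

We use the system of Section V-A with all $L$ constraints, and the notation from the proof of Theorem 3. The claim is trivial for $L=1$, so let $L\ge2$.

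*The vector $\mathbf x$ has many conjugates.* In the coordinates $\epsilon=1/\beta$ and $\tilde q_l=\beta q_l$, (10) reads

$$
\tilde q_l=\frac{R_1(x_l)}{1+\epsilon\sum_{j<L}R_0(x_j)}.
$$

The rational function $R_1$ has degree $2n$. For generic $\tilde{\mathbf q}$, the point $(0,\tilde{\mathbf q})$ therefore has $(2n)^{L-1}$ preimages under $(\epsilon,\mathbf x)\mapsto(\epsilon,\tilde{\mathbf q})$, each with an invertible Jacobian. These preimages persist for nearby points, so the map is generically finite of degree at least $(2n)^{L-1}$.

Our point $(\beta,\mathbf x)$ has algebraically independent coordinates over $\mathbb K$. It follows that (10) has finitely many complex solutions for the given $\beta$ and $\mathbf q$, and that $\mathbf x$ has at least $(2n)^{L-1}$ conjugates over $\mathbb F$.

*Each conjugate gives a component in parameter space.* Take the formula that returns the strategy of Lemma 5 at $\boldsymbol\theta$, and let its parameters range over $\mathbb C^m$. Let $\phi_0$ and $\phi_{li}$ be the numerators of $[\mathbf S_1]_{0,0}$ and $[\mathbf S_1]_{(l,i),0}$. They have coefficients in $\mathbb F$ and degree at most $D$. Put $w_{li}=\beta\phi_{li}/\phi_0$, which equals $1/(1+ix_l)$ at $\boldsymbol\theta$ by (11). The point $\boldsymbol\theta$ thus satisfies

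$$
w_{l1}(1-w_{li})=i\,w_{li}(1-w_{l1}),\qquad\sum_i i\,w_{li}^2=q_l\Big(\beta+\sum_{j,i}w_{ji}^2\Big) \tag{23}
$$

for all $l<L$ and $i\le n$. After multiplication by $\phi_0^2$, these are polynomial equations over $\mathbb F$ of degree at most $2D$. Let $\mathcal V\subseteq\mathbb C^m$ be their solution set. Let $\mathcal V^\circ$ be the part where $\phi_0$, all $\phi_{li}$, and $\beta+\sum w_{ji}^2$ are non-zero. It contains $\boldsymbol\theta$.

On $\mathcal V^\circ$, define $\xi_l=1/w_{l1}-1$. The first equations in (23) give $w_{li}=1/(1+i\xi_l)$, and the second ones say that $\boldsymbol\xi$ solves (10). So $\boldsymbol\xi$ takes finitely many values and is constant on each irreducible component of $\mathcal V^\circ$.

A component through $\boldsymbol\theta$ has $\boldsymbol\xi=\mathbf x$. It is defined over the algebraic closure of $\mathbb F$, so its dimension is at least $K-1$ by (14). Its Galois conjugates over $\mathbb F$ are components of the same dimension, and $\boldsymbol\xi$ takes every conjugate value of $\mathbf x$ on them. Hence, $\mathcal V$ has at least $(2n)^{L-1}$ components of codimension at most $r$.

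*Counting the components.* The components $\mathcal C$ of a set defined by equations of degree at most $2D$ satisfy

$$
\sum_{\mathcal C}\deg(\mathcal C)\,(2D)^{-\operatorname{codim}\mathcal C}\le1 .
$$

This holds for $\mathbb C^m$ and is preserved when an equation is added. Indeed, by Bézout's theorem, each component either remains or is replaced by components of one higher codimension and total degree at most $2D\deg(\mathcal C)$. There are therefore at most $(2D)^r$ components of codimension at most $r$, which proves (12). ∎
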